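\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Open Problem}

\title{Words with factor complexity $2n+O(1)$\\ and minimal critical exponent: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterating the morphism $0\mapsto 01$, $1\mapsto 2$, $2\mapsto 02$ produces a word
${\mathbf G}$ with factor complexity $2n+1$ and critical exponent
$\mu=2+\frac{1}{\lambda^2-1}=2.4808627\cdots$, where $\lambda$ is the real zero of
$x^3-2x^2+x-1$. Shallit and Shur conjectured that no word with this complexity has a smaller
critical exponent, and Currie proved this by a computer-generated case analysis. We give a
short proof that needs no computer. It applies to every infinite word, over any finite
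alphabet, whose factor complexity is at most $2n+O(1)$.
\end{abstract}

\section{Introduction}

How small can the critical exponent be for an infinite word in a prescribed class? For the
class of all words over a given alphabet, this question goes back to Dejean \cite{dejean}.
The answer is also known for Sturmian words \cite{luca}, for binary rich words \cite{mol},
and for words with factor complexity $2n$ \cite{shallit}.

For factor complexity $2n+1$, Shallit and Shur \cite{shallit} exhibited a word ${\mathbf G}$
with critical exponent $\mu=2.4808627\cdots$ and conjectured that it is optimal. Currie
\cite{currie} proved the conjecture by way of a structure theorem: up to reversal, a word of
complexity $2n+1$ that avoids $5/2$ powers contains the images of all factors of
${\mathbf G}$ under some non-erasing morphism. To our knowledge, his is the only previous
proof. In it, a program builds a tree of cases according to which short factors are missing,
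runs backtrack searches for words of length $250$, and arrives at $26$ morphisms. Structure
theorems for rich words have since been automated as well \cite{automated}.

We keep Currie's plan of passing through a structure theorem, but we look only at
\emph{long} factors. The Rauzy graph of order $n$ has at most about $2n$ edges. Going twice
in succession around one of its cycles therefore spells a power with exponent at least about
$2+\frac{n}{2n}=\frac52$, which is more than $\mu$. This observation replaces the tree of
cases. It shows that each long factor has exactly three return words, and that for a suitably
chosen factor these return words follow one another as the letters of ${\mathbf G}$ do, up to
reversal.

Several of our tools come from earlier work. Derived words are due to Durand \cite{durand}.
Counting return words by means of a tree, as in the second half of the proof of
Lemma~\ref{counting}, is the method of Balkov\'a, Pelantov\'a, and Steiner \cite{bps}; see
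also Cassaigne \cite{cassaigne} and Dolce and Perrin \cite{dolce}. The Rauzy graphs that occur
here were studied by Rote \cite{rote} and classified by Leroy \cite{leroy}, although we do not
need the classification. Lemma~\ref{parsing} is a variant of Currie's morphism lemma
\cite{currie} and of the descriptions by forbidden factors in \cite{ternary,rampersad}.
Lemma~\ref{exponent} follows a series of repetitions in ${\mathbf G}$, as Shallit and Shur do.
All of the lemmas are proved below.

\section{Word preliminaries}

Alphabets are finite, and $\Sigma_3=\{0,1,2\}$. Bold letters denote right-infinite or
bi-infinite words; bi-infinite words are taken up to shift. A word \emph{omits} $y$ if $y$ is
not one of its factors. The \emph{factor complexity} $p(n)$ is the number of factors of
length $n$. A word of length $m$ with period $\ell$ is a power with \emph{exponent} $m/\ell$,
and the \emph{critical exponent} of a word is the supremum of the exponents of its factors.
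A \emph{near-cube} is a non-empty cube $ttt$ with its last letter removed. Examples are $00$,
$02020$, and $20120120$.

As in \cite{currie}, a morphism on $\Sigma_3$ is written $h=[h(0),h(1),h(2)]$. It is
\emph{non-erasing} if these three words are non-empty. Put
$$\gamma=[01,2,02],\qquad {\mathbf G}=\gamma^\omega(0)=0120201020\cdots,\qquad
\mu=2+\frac1{\lambda^2-1},$$
where $\lambda=1.75487\cdots$ is the real zero of $x^3-2x^2+x-1$. Thus
$\mu=2.4808627\cdots<5/2$. (Two digits are transposed in the decimal printed in
\cite{currie}.)

A word is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently
long factors. We use a standard consequence of compactness, namely the existence of minimal
subshifts \cite[Chapter~1]{furstenberg}: for each right-infinite word ${\mathbf w}$, there is
a uniformly recurrent bi-infinite word all of whose factors are factors of ${\mathbf w}$.

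Let ${\mathbf x}$ be bi-infinite, uniformly recurrent, and not periodic. A factor is
\emph{bispecial} if it can be extended by at least two letters on the left, and by at least
two on the right. There are arbitrarily long bispecial factors: extend any factor to the
right, and then to the left, for as long as the extension is unique.

The \emph{Rauzy graph} $\Gamma_n$ has the factors of length $n$ as its vertices. Each factor
of length $n+1$ is an edge from its prefix to its suffix. The word ${\mathbf x}$ traces a walk
in $\Gamma_n$, and $\Gamma_n$ is strongly connected. By a \emph{cycle} we always mean a simple
directed cycle.

Let $V$ be a non-empty factor, and cut ${\mathbf x}$ just before each occurrence of $V$. The
pieces are the \emph{return words} to $V$. If $r$ is one of them, then $rV$ is a
\emph{complete return word}. It contains $V$ exactly twice, as a prefix and as a suffix, so no
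complete return word is a prefix or suffix of another. Naming the return words by letters
gives ${\mathbf x}=h({\mathbf u})$, where $h$ sends each name to its return word. We call
${\mathbf u}$ the \emph{derived word} of $V$.

The word $V$ is a prefix of $h(y)V$ for every $y$. Hence, if ${\mathbf u}$ has a factor $ttt'$
with $t$ non-empty and $t'$ a prefix of $t$, then $h(ttt')V$ is a factor of ${\mathbf x}$ with
period $|h(t)|$ and exponent
\begin{equation}\label{lift}
2+\frac{|h(t')|+|V|}{|h(t)|}.
\end{equation}

\section{Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
Let ${\mathbf w}$ be a right-infinite word whose factor complexity is at most $2n+K$, for some
constant $K$ and all $n$. Then ${\mathbf w}$ has critical exponent at least $\mu$.
\end{theorem}

The main theorem of \cite{currie} is the case where the complexity equals $2n+1$.

Call a bi-infinite word \emph{admissible} if it is uniformly recurrent, its factor complexity
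is at most $2n+K$ for some constant $K$, and its critical exponent is less than $5/2$. The
reverse of an admissible word is admissible.

\begin{theorem}[Structure Theorem]\label{structure}
Let ${\mathbf x}$ be admissible. For some non-erasing morphism $h$, either ${\mathbf x}$ or
its reverse contains $h(g)$ for all factors $g$ of ${\mathbf G}$.
\end{theorem}

\begin{lemma}\label{exponent}
Let $h$ be a non-erasing morphism. A word that contains $h(g)$ for all factors $g$ of
${\mathbf G}$ has a sequence of factors whose lengths tend to infinity and whose exponents
tend to $\mu$.
\end{lemma}

\begin{proof}[Proof of main theorem]
Since $\mu<5/2$, we may suppose that ${\mathbf w}$ has critical exponent less than $5/2$.
Choose a uniformly recurrent bi-infinite word ${\mathbf x}$ whose factors all occur in
${\mathbf w}$. Then ${\mathbf x}$ is admissible. Reversal preserves exponents, so by
Theorem~\ref{structure} and Lemma~\ref{exponent} the critical exponent of ${\mathbf x}$, and
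hence that of ${\mathbf w}$, is at least $\mu$.
\end{proof}

\section{Admissible words and their factors}\label{factors}

Fix an admissible word ${\mathbf x}$, with factor complexity $p$. Choose $\theta$ with
$0<\theta<1/2$ such that no factor of ${\mathbf x}$ has exponent greater than $2+\theta$. In
particular, ${\mathbf x}$ is not periodic. Since $2\theta<1$, there is an $N$ such that
\begin{equation}\label{margin}
\theta\,p(n+1)<n\qquad\text{for all }n\ge N.
\end{equation}
Call a factor \emph{long} if its length is at least $N$. The observation made in the
introduction now reads as follows:
\begin{equation}\label{twice}
\text{if $n\ge N$ and $\ell\le p(n+1)$, then no factor of length $2\ell+n$ has period $\ell$.}
\end{equation}
Indeed, such a factor would have exponent $2+n/\ell>2+\theta$.

The following lemmas, and Lemma~\ref{exponent}, are proved in Section~\ref{proofs}.

\begin{lemma}[Counting Lemma]\label{counting}
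If $N$ is chosen large enough, then $p(n+1)-p(n)=2$ for all $n\ge N$, and the derived word of
each long factor has exactly $2k+1$ factors of length $k$, for all $k\ge0$.
\end{lemma}

We fix such an $N$. Call a long factor $V$ \emph{tight} if each return word $r$ to $V$ has
length at most $p(|V|+1)$. By (\ref{margin}) we then have $\theta|r|<|V|$.

\begin{lemma}[Tightness Lemma]\label{tightness}
Let $B$ be a bispecial factor of length $n\ge N$.
\begin{enumerate}
\item[(a)] Some factor of length $n$ is tight.
\item[(b)] The factor $B$ itself is tight, unless two of its complete return words agree both
in their first $n+1$ letters and in their last $n+1$ letters.
\end{enumerate}
\end{lemma}

\begin{lemma}[Near-cube Lemma]\label{near}
The derived word of a tight factor contains no near-cube.
\end{lemma}

\begin{lemma}[Parsing Lemma]\label{parsing}
If a bi-infinite word over $\Sigma_3$ omits $21$, $101$, and all near-cubes, then it contains
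every factor of ${\mathbf G}$.
\end{lemma}

\section{Proof of the structure theorem}

By the parsing lemma, it is enough to write ${\mathbf x}$ or its reverse as the image, under a
non-erasing morphism, of a word omitting $21$, $101$, and all near-cubes.

The tightness lemma provides a tight factor $V$. Let ${\mathbf u}$ be its derived word. Then
${\mathbf u}$ contains no near-cube, and it has $3$, $5$, and $7$ factors of lengths $1$, $2$,
and $3$ respectively. No letter is doubled in ${\mathbf u}$, so exactly one of the six words
made of two distinct letters is omitted. Name the letters so that this word is $21$, and write
${\mathbf x}=h({\mathbf u})$ with $h=[a,b,c]$. The factors of ${\mathbf u}$ of length $2$ are
$$01,\quad 02,\quad 10,\quad 12,\quad 20.$$

Reversing ${\mathbf x}$ and $V$ reverses ${\mathbf u}$ and preserves the lengths of the return
words. If we also exchange the names $1$ and $2$, we are again in the situation just
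described, with $101$ and $202$ interchanged and with $|b|$ and $|c|$ interchanged. We are
done if ${\mathbf u}$ omits $101$, and so, by this symmetry, also if it omits $202$. We may
therefore assume that ${\mathbf u}$ contains both $101$ and $202$, and that $|b|\ge|c|$.

In ${\mathbf u}$ each $1$ is preceded by $0$ and each $2$ is followed by $0$, so
${\mathbf u}$ contains $010$, $012$, $120$, and $020$. It also contains $201$, since otherwise
$020$ would extend to the near-cube $02020$. Together with $101$ and $202$, this makes seven
factors of length $3$. Hence ${\mathbf u}$ omits $102$. Cutting ${\mathbf u}$ before each $0$
gives
$${\mathbf u}=f({\mathbf v}),\qquad f=[012,02,01].$$
Thus ${\mathbf x}=h(f({\mathbf v}))$. We check that ${\mathbf v}$ has the three required
properties.

\medskip\noindent\emph{The word ${\mathbf v}$ omits $21$.}
This holds because $f(21)=0102$ contains $102$.

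\medskip\noindent\emph{The word ${\mathbf v}$ omits all near-cubes.}
Let $y$ be the longest common suffix of $b$ and $c$, and let $z$ be the longest common prefix
of $bV$ and $cV$. Then $z$ begins with $V$. Neither of $bV$ and $cV$ is a prefix or suffix of
the other, so $y$ is shorter than both $b$ and $c$, and $z$ is shorter than both $bV$ and $cV$.
Put $B=yaz$.

In the factorization ${\mathbf x}=h({\mathbf u})$, each piece $a$ is preceded by $b$ or $c$ and
followed by $bV$ or $cV$, so it extends to an occurrence of $B$. Every occurrence of $B$ arises
in this way, since $az$ begins with the complete return word $aV$. The letter just before the
occurrence tells whether the previous piece is $b$ or $c$, and the letter just after it tells
whether the next piece is $b$ or $c$. Thus $B$ is bispecial, and ${\mathbf v}$ is its derived
word.

The complete return words to $B$ correspond to the factors $0120$, $020$, and $010$ of
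${\mathbf u}$. Any two of these differ in their second letter or in their second-to-last
letter. So any two complete return words to $B$ differ in the letter after the first $B$ or in
the letter before the last $B$. By Lemma~\ref{tightness}(b), the factor $B$ is tight, and the
near-cube lemma applies.

\medskip\noindent\emph{The word ${\mathbf v}$ omits $101$.}
Since ${\mathbf v}$ omits $11$ and $21$, an occurrence of $101$ would extend to $01010$ or
$01012$. In both cases ${\mathbf u}$ would contain $(01202)(01202)01$. By (\ref{lift}), the
word ${\mathbf x}$ would have a factor with exponent
$$2+\frac{|a|+|b|+|V|}{2|a|+|b|+2|c|}\;\ge\;2+\frac{(|a|+|b|)+|V|}{2(|a|+|b|)+|c|}\;>\;2+\theta.$$
The first inequality uses $|b|\ge|c|$, and the second uses $2\theta<1$ and $\theta|c|<|V|$.
This contradicts the choice of $\theta$, and the structure theorem is proved.\qed

\section{Proofs of Lemmas}\label{proofs}

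\begin{proof}[Proof of Lemma~\ref{exponent}]
Put $r_k=\gamma^{2k}(20)$, and define $g_0=2020$ and $g_{k+1}=2\,\gamma^2(g_k)\,0$. The image
of each letter under $\gamma^2=[012,02,0102]$ begins with $0$ and ends with $2$. By induction,
$g_k$ occurs in ${\mathbf G}$ other than as a prefix, and it also occurs in the periodic word
$\cdots r_kr_kr_k\cdots$. By induction again, $g_k$ has the same letter counts as
$r_kr_kr_{k-1}\cdots r_1r_0$. Thus $h(g_k)$ has period $\ell_k=|h(r_k)|$ and exponent
$$2+\frac{\ell_0+\ell_1+\cdots+\ell_{k-1}}{\ell_k}.$$
The incidence matrix of $\gamma$ has a positive cube, and its characteristic polynomial is
$x^3-2x^2+x-1$. By the Perron--Frobenius theorem, $\ell_k/\lambda^{2k}$ has a positive limit.
The exponents therefore tend to $2+\lambda^{-2}+\lambda^{-4}+\cdots=\mu$.
\end{proof}

\begin{proof}[Proof of counting lemma]
For a factor $y$ of ${\mathbf x}$, let $\delta(y)+1$ be the number of letters that can follow
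$y$. For a finite set $S$ of factors, put $\delta(S)=\sum_{y\in S}\delta(y)$. If $L_n$ is the
set of factors of length $n$, then $\delta(L_n)=p(n+1)-p(n)$. Let $E(y)$ be the set of factors
of length $|y|+1$ that end in $y$.

Let $n\ge N$, and let $S$ be either $L_n$, or $(L_n\setminus\{y\})\cup E(y)$ for some
$y\in L_n$. We claim that $\delta(S)\ge2$. Exactly one word of $S$ ends at each position of
${\mathbf x}$. That word and the next letter determine the word of $S$ that ends at the next
position. So ${\mathbf x}$ traces a walk in a graph with vertex set $S$, in which each vertex
$s$ has $\delta(s)+1$ outgoing edges and is visited with bounded gaps.

If $\delta(S)\le1$, then some vertex $s$ has at most two outgoing edges, and every other
vertex has just one. The walk is then a concatenation of copies of at most two cycles through
$s$. These cannot strictly alternate, since ${\mathbf x}$ is not periodic. So some cycle, of
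length $\ell\le|S|\le p(n+1)$, is traversed twice in succession. This spells a factor of
length $2\ell+|s|\ge2\ell+n$ with period $\ell$, contrary to (\ref{twice}). The claim follows.

Taking $S=L_n$ shows that the integers $p(n)-2n$ are non-decreasing for $n\ge N$. They are
bounded above, so after increasing $N$ we have $\delta(L_n)=2$ for all $n\ge N$. The other
choice of $S$ now gives $\delta(E(y))\ge\delta(y)$ for each $y\in L_n$. Both sides sum to $2$
over $y\in L_n$, so $\delta(E(y))=\delta(y)$ for every long factor $y$. By iteration, for each
$m\ge|y|$ the value $\delta(y)$ is the sum of $\delta$ over the factors of length $m$ that end
in $y$.

Now let $V$ be long, and let $q$ be the factor complexity of its derived word. Thus $q(k)$
counts the factors of ${\mathbf x}$ that begin and end with $V$ and contain $V$ exactly $k+1$
times. For $k\ge1$, let $T$ be the set of factors that begin with $V$ and contain $V$ exactly
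$k$ times. By uniform recurrence, $T$ is finite, and for large $m$ each word of $L_m$ has
exactly one suffix in $T$. Hence $\delta(T)=\delta(L_m)=2$.

Join each word of $T$ to its one-letter right extensions. This gives a forest with $q(k-1)$
roots and $q(k)$ leaves, whose non-leaf vertices are the words of $T$. Therefore
$q(k)-q(k-1)=\delta(T)=2$. Since $q(0)=1$, we get $q(k)=2k+1$.
\end{proof}

\begin{proof}[Proof of tightness lemma]
A return word $r$ to a vertex of $\Gamma_n$ corresponds to a \emph{return walk} of length
$|r|$, that is, a portion of the walk of ${\mathbf x}$ between consecutive visits to that
vertex. Its first and last edges are the prefix and suffix of length $n+1$ of the complete
return word. A long factor is tight if none of its return walks repeats an edge, because
$\Gamma_n$ has $p(n+1)$ edges.

If every cycle of $\Gamma_n$ passes through $B$, then the return walks to $B$ are cycles. So
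$B$ is tight, and both (a) and (b) hold.

Suppose instead that some cycle $C$ avoids $B$. By the counting lemma, the sum of
$(\text{out-degree}-1)$ over all vertices is $2$, and so is the sum of
$(\text{in-degree}-1)$. The vertex $B$ contributes to both sums. So does $C$, which must have
an exit and an entrance. Hence $B$ has in-degree and out-degree $2$, exactly one edge outside
$C$ starts on $C$, exactly one ends on $C$, and each remaining vertex has in-degree and
out-degree $1$. Since $\Gamma_n$ is strongly connected, it consists of four edge-disjoint
parts:
\begin{center}
the cycle $C$,\quad a path $P$ from $C$ to $B$,\quad a cycle $D$ through $B$,\quad
a path $Q$ from $B$ to $C$.
\end{center}

Let $V$ be the first vertex of $P$. A return walk to $V$ other than $C$ follows $P$, goes
around $D$ some number of times, follows $Q$, and continues along $C$ until it reaches $V$. By
(\ref{twice}) it goes around $D$ at most once, so it repeats no edge. Thus $V$ is tight, which
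gives (a).

By the counting lemma, there are three return walks to $B$. At least two of them differ from
$D$, and these begin with $Q$ and end with $P$. They share their first edge and their last
edge, which gives (b).
\end{proof}

\begin{proof}[Proof of near-cube lemma]
Let $V$ be tight, with derived word ${\mathbf u}$ and ${\mathbf x}=h({\mathbf u})$. A
near-cube has the form $ttt'$, where $t=t'i$ for a letter $i$. If it occurred in
${\mathbf u}$, then by (\ref{lift}) the word ${\mathbf x}$ would have a factor with exponent
$$2+\frac{|h(t')|+|V|}{|h(t')|+|h(i)|}.$$
This exceeds $2+\theta$, since $|V|>\theta|h(i)|$.
\end{proof}

\begin{proof}[Proof of parsing lemma]
Let ${\mathbf u}$ omit $21$, $101$, and all near-cubes, among them $00$, $11$, and $22$. Then
each $1$ is preceded by $0$, and each $2$ is followed by $0$. Group each $0$ with the letter
after it. Only $2$'s are left over, so ${\mathbf u}=\gamma({\mathbf v})$ for some bi-infinite
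word ${\mathbf v}$. We show that ${\mathbf v}$ satisfies the same hypotheses as ${\mathbf u}$.

The word ${\mathbf v}$ omits $00$, $11$, $21$, and $22$, since otherwise ${\mathbf u}$ would
contain $0101$, $22$, $022$, or $02020$, respectively. Both $\gamma(1)$ and $\gamma(2)$ end in
$2$. This gives two rules for an occurrence of a word $y$ in ${\mathbf v}$:
\begin{itemize}
\item If $y$ begins with $0$, then its image in ${\mathbf u}$ is preceded by $2$.
\item If $y$ ends with $1$ or $2$, then its image in ${\mathbf u}$ is followed by $0$.
\end{itemize}

An occurrence of $101$ in ${\mathbf v}$ would be preceded by $0$, and then ${\mathbf u}$ would
contain the near-cube $2\gamma(0101)0=20120120$. So ${\mathbf v}$ omits $101$.

Suppose that ${\mathbf v}$ contains a near-cube $ttt'$, where $t=t'i$ for a letter $i$. As no
letter is doubled in ${\mathbf v}$, the word $t'$ is non-empty.
\begin{itemize}
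\item If $i=0$, then $t'$ ends with $1$ or $2$, and ${\mathbf u}$ contains $\gamma(ttt')0$.
\item If $i=1$, then ${\mathbf u}$ contains $\gamma(ttt')$.
\item If $i=2$, then $t$ begins with $0$, because $tt$ occurs in ${\mathbf v}$. So
${\mathbf u}$ contains $2\gamma(ttt')$.
\end{itemize}
In each case the factor of ${\mathbf u}$ has period $|\gamma(t)|$ and length $3|\gamma(t)|-1$.
It is thus a near-cube, which is impossible.

By induction, for each $k$ the word ${\mathbf u}$ is the image under $\gamma^k$ of a word
satisfying the hypotheses. Such a word contains $0$. Hence ${\mathbf u}$ contains
$\gamma^k(0)$ for every $k$, and so it contains every factor of ${\mathbf G}$.
\end{proof}

\section{A sharpened main theorem and open problems}

Because our argument ignores short factors, it does not recover the explicit lists of
morphisms that Currie obtains for complexity exactly $2n+1$. For the same reason, it tolerates
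short repetitions, and so it also bounds the asymptotic critical exponent.

\begin{theorem}[Sharpened Main Theorem]
Let ${\mathbf w}$ be a right-infinite word with factor complexity at most $2n+K$, and let
$2<e<\mu$. Then ${\mathbf w}$ has arbitrarily long factors with exponent greater than $e$.
\end{theorem}

\begin{proof}
Suppose that no factor of length at least $M$ has exponent greater than $e$. Choose
${\mathbf x}$ as in the proof of the main theorem; it is not periodic. In
Section~\ref{factors}, take $\theta=e-2$ and $N\ge M$. The bound $2+\theta$ on exponents was
applied only to long factors, so the conclusion of the structure theorem holds for
${\mathbf x}$. Lemma~\ref{exponent} now gives a contradiction.
\end{proof}

Inequality (\ref{margin}) needs only $p(n)\le 2n+o(n)$. The stronger bound $2n+K$ was used
once, in the counting lemma, to show that $p(n+1)-p(n)$ is eventually equal to $2$.

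\begin{problem}
Does every infinite word with factor complexity at most $2n+o(n)$ have critical exponent at
least $\mu$?
\end{problem}

\begin{problem}
For each integer $k\ge3$, find the infimum of the critical exponents of the infinite words
with factor complexity at most $kn+O(1)$.
\end{problem}

\end{document}
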